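\documentclass[11pt,a4paper]{amsart}

\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\qandq}{\quad\text{and}\quad}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title{An elementary approach to the harmonic flow of geometric structures}
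\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Loubeau and S\'a Earp on the harmonic section flow: existence and uniqueness, growth and blow-up of torsion, and long-time existence with a harmonic limit under an integral bound. The flow is a semilinear heat equation in a vector bundle. One interpolation inequality for the linear heat operator, proved by the maximum principle, constructs the solution, bounds all its derivatives, and turns integral bounds into pointwise ones.

The argument lowers the exponent required of the energy density from $m=\dim M$ to any $q>m/2$. We also show by example that one constant in the original growth estimate cannot be uniform for small initial torsion, and we prove the estimate with the correct dependence.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

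We revisit the analytic theory of harmonic geometric structures, founded by Loubeau and S\'a Earp \cite{LS} on the framework of Wood \cite{Wood}. Parallelisms, almost complex structures, almost contact structures and $\rG_2$-structures are all reductions of a principal bundle, and they can be treated at once by fixing the following data:
\begin{equation}
\label{eq:A}\tag{A}
\text{\parbox{.85\textwidth}{
$\bullet$ a closed Riemannian manifold $(M^m,g)$, connected without loss of generality;\\
$\bullet$ a compact Lie group $G$, a closed subgroup $H$, and a $G$-invariant metric $\eta$ on $G/H$;\\
$\bullet$ a principal $G$-bundle $P\to M$ with a connection.}}
\end{equation}
This includes the setting of \cite{LS}, where moreover $G\subset\SO(m)$ is semi-simple and $\eta$ is normal.

Reductions of $P$ to $H$ are sections $\sigma\in\Gamma(\pi)$ of the bundle $\pi:N:=P/H\to M$. The connection splits $TN=\cV\oplus\cH$, with $\cV=\ker\pi_*$. We also write $\eta$ for the metric on $N$ which makes this splitting orthogonal, and restricts to the given metric on the fibres and to $\pi^*g$ on $\cH$. Let $d^\cV\sigma$ and $\nabla^\cV$ be the vertical parts of $d\sigma$ and of the Levi-Civita connection of $N$. The \emph{energy density}, \emph{energy} and \emph{vertical tension} of $\sigma$ are
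$$
\epsilon:=\tfrac12|d^\cV\sigma|_\eta^2,\qquad
E(\sigma):=\int_M\epsilon,\qquad
\tau^\cV(\sigma):=\tr_g\nabla^\cV d^\cV\sigma .
$$
One calls $d^\cV\sigma$ the \emph{torsion}, and says that $\sigma$ is \emph{harmonic} if $\tau^\cV(\sigma)=0$. The \emph{harmonic section flow} is
\begin{equation}
\label{eq:HSF}\tag{HSF}
\partial_t\sigma_t=\tau^\cV(\sigma_t),\qquad \sigma_t|_{t=0}=\sigma_0,
\qquad\text{on}\quad M_\rT:=M\times[0,\rT[\,.
\end{equation}
Along the flow we set $\bar\epsilon_t:=\max_M\epsilon(t)$. We prove the three main theorems of \cite{LS}, numbered as they are there. The first is established in \S\ref{sec:short}.

\begin{theorem}
\label{thm:1}
Given \eqref{eq:A} and a smooth $\sigma_0\in\Gamma(\pi)$, there is a maximal $\rT_{\max}\in\;]0,\infty]$ such that \eqref{eq:HSF} has a smooth solution on $M_{\rT_{\max}}$. Every smooth solution starting at $\sigma_0$ is a restriction of this one.
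\end{theorem}

The growth of torsion along this maximal solution is estimated in \S\ref{sec:growth}.

\begin{theorem}
\label{thm:2}
There is a constant $C>0$, depending only on \eqref{eq:A}, with the following properties.
\begin{enumerate}[(i)]
\item One has $\rT_{\max}\geq\frac1C\log\big(1+\frac1{\bar\epsilon_0}\big)\geq\frac{1}{C(1+\bar\epsilon_0)}$, where $1/0=\infty$, and
\begin{equation}
\label{eq:growth}
\epsilon(t)\leq\frac{\bar\epsilon_0}{1-C(1+\bar\epsilon_0)t},
\qquad 0\leq t<\frac1{C(1+\bar\epsilon_0)}.
\end{equation}
In particular, $\epsilon(t)\leq2\bar\epsilon_0$ for $t\leq\delta:=\frac1{2C(1+\bar\epsilon_0)}$, and for each $\rT>0$ the flow exists on $M_\rT$ whenever $\bar\epsilon_0<\gamma(\rT):=(e^{C\rT}-1)^{-1}$.
\item If $\rT_{\max}<\infty$, then $\bar\epsilon_t\geq(e^{C(\rT_{\max}-t)}-1)^{-1}$. Hence $\bar\epsilon_t\to\infty$ as $t\nearrow\rT_{\max}$.
\end{enumerate}
\end{theorem}

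One point differs from \cite[Theorem 2]{LS}, where the growth estimate is printed as $\epsilon(t)\leq\bar\epsilon_0/(1-C'\bar\epsilon_0t)$ for small $t$, with $C'$ independent of $\sigma_0$. Inequality \eqref{eq:growth} is that formula with $C'=C(1+1/\bar\epsilon_0)$, so it gives a uniform $C'$ as long as $\bar\epsilon_0$ is bounded away from zero. Without that restriction the printed assertion is false: in \S\ref{sec:example} we exhibit solutions on a fixed manifold which force $C'\geq2/\bar\epsilon_0$.

The principal result, proved in \S\ref{sec:long}, is obtained in \cite{LS} for $q=m$.

\begin{theorem}
\label{thm:3}
Given \eqref{eq:A}, suppose that the maximal solution of \eqref{eq:HSF} satisfies
$$
\sup_{t<\rT_{\max}}\int_M\epsilon(t)^q<\infty,\qquad\text{for some } q>\frac m2 .
$$
Then $\rT_{\max}=\infty$, the family $\{\sigma_t\}$ is precompact in $C^\infty$, and for some sequence $t_k\nearrow\infty$ the sections $\sigma_{t_k}$ converge in $C^\infty$ to a harmonic section $\sigma_\infty\in\Gamma(\pi)$.
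\end{theorem}

The proof in \cite{LS} lifts sections to equivariant maps $P\to G/H$, and imports existence, uniqueness and the blow-up criterion from the theory of the harmonic map heat flow. Theorem \ref{thm:3} then calls for Gaussian heat kernel bounds, the Harnack--Moser inequality and an elliptic bootstrap. Particular structures were studied in \cite{Grigorian,DGK,HeLi}. For general $H$, Shi-type derivative estimates were obtained in \cite{DLS}, and monotonicity and $\epsilon$-regularity in \cite{FLMS}, see also \cite{FL}. These last three articles go well beyond the theorems above, but they rely on \cite{LS} for short-time existence.

Here we stay on $M$ and use none of those tools, nor any Schauder estimate, Sobolev inequality or isometric embedding theorem. The work is done by the sup-norm inequality
$$
\|\nabla v\|\leq C\big(\|\nabla v(0)\|+\mu\|v\|+\mu^{-1}\|(\partial_t-\Delta)v\|\big),\qquad\mu\geq1,
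$$
whose constant does not depend on the time interval. Taking $\mu$ proportional to the size of the torsion gives a single nonlinear estimate, Proposition \ref{prop:key}. Applied to Picard iterates, it shows that their limit is smooth. Applied to a solution, it bounds all derivatives uniformly in time. Its lowest-order case shows that a maximum of the torsion of height $A$ has width at least of order $1/A$, and this gives Theorem \ref{thm:3}. A Bochner formula is needed only for the explicit rates in Theorem \ref{thm:2}.

The individual devices are classical, and our contribution is to reduce the whole theory to that one estimate. The extrinsic equation, its solution by successive approximation, and the distance argument in Proposition \ref{prop:semilinear} go back to Eells and Sampson \cite{ES}. Ai \cite[Proposition 2.2]{Ai} has a version of the distance argument for subbundles. The closest model for \S\ref{sec:short} is Taylor's treatment of harmonic maps by contraction in $C^1$ \cite[Chapter 15]{Taylor}. The displayed inequality is of Landau type, cf.\ \cite[Appendix]{BBH} and \cite{LN} for elliptic and parabolic relatives, and we prove it by Bernstein's method. The rough Laplacian of the defining tensor is related to torsion in \cite{FLMS}, and the comparison \eqref{eq:compare} is exploited in \cite{FL}. Pointwise control of torsion from a derivative bound and an integral bound appears in \cite{DGK}, and a logarithmic lifespan estimate for maps in \cite{CD}.

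\part{Analysis of the harmonic section flow}

\section{Homogeneous fibre bundles inside vector bundles}

Every closed subgroup of a compact Lie group is the stabiliser of a vector in some finite-dimensional orthogonal representation \cite[Chapter 0, \S5]{Bredon}. Fix such a vector $\xi_\circ\in V$ for $H\subset G$; in the usual examples it is the model tensor of the structure. We identify $G/H$ with the orbit $Q:=G\xi_\circ$, a compact submanifold of $V$, so that
$$
N=P\times_GQ\ \subset\ \cF:=P\times_GV .
$$
The metric $\eta$ on $Q$ need not be induced from $V$. We denote its Levi-Civita connection by $D$.

The Euclidean vector bundle $\cF$ has a metric connection $\nabla$, and we put $\Delta:=\tr_g\nabla^2$ and $\sH:=\partial_t-\Delta$. We write $\xi$ for a section $\sigma\in\Gamma(\pi)$ regarded as a section of $\cF$; note that $|\xi|=|\xi_\circ|$ is constant. Positive constants $c,C$ depend only on \eqref{eq:A} and on the choices made in this section, and may change from line to line. The \emph{maximum principle} is the statement that, for a smooth function $\phi$ on $M\times[0,\rT]$ and a continuous function $h(t)$,
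$$
\sH\phi\leq h(t)\quad\Longrightarrow\quad\max_M\phi(t)\leq\max_M\phi(0)+\int_0^th .
$$

\subsection{Vertical geometry along a geodesic}

\begin{lemma}
\label{lem:curve}
Trivialise $P$ by parallel transport along the geodesic $s\mapsto\exp(sX)$, for $X\in TM$, so that $\sigma\in\Gamma(\pi)$ restricts to a curve $y(s)$ in $Q\subset V$. Then, at $s=0$,
$$
d^\cV\sigma(X)=\dot y=\nabla_X\xi,\qquad
\nabla^2\xi(X,X)=\ddot y,\qquad
(\nabla^\cV d^\cV\sigma)(X,X)=D_s\dot y .
$$
\end{lemma}

\begin{proof}
Horizontal curves are constant in this trivialisation, and the velocity of a geodesic is parallel. This gives the first two formulae.

For the third, let $Y,W$ be vertical vector fields on $N$, and let $\tilde X$ be the horizontal lift of a vector field on $M$. The flow of $\tilde X$ maps fibres isometrically to fibres. Hence $[\tilde X,Y]$ is vertical and $\tilde X\eta(Y,W)=\eta([\tilde X,Y],W)+\eta(Y,[\tilde X,W])$, so Koszul's formula reduces to $\nabla^\cV_{\tilde X}Y=[\tilde X,Y]$. Also $\nabla^\cV_WY=D_WY$, by the Gauss formula for the fibres. In our trivialisation $\nabla^\cV$ is therefore $\partial_s$ in the direction of the geodesic and $D$ along $Q$, and its pull-back by $s\mapsto(s,y(s))$ is $D_s$.
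\end{proof}

Any two metrics on the compact manifold $Q$ are comparable, so
\begin{equation}
\label{eq:compare}
c|\nabla\xi|^2\leq\epsilon\leq C|\nabla\xi|^2 .
\end{equation}
For a family $\sigma_t$, the symmetry $D_ty_s=D_sy_t$ gives
$\partial_t\frac12|y_s|_\eta^2=\partial_s\eta(y_t,y_s)-\eta(y_t,D_sy_s)$.
Summing over an orthonormal basis of directions $X$, we obtain
$\partial_t\epsilon=\Div\eta(\partial_t\sigma,d^\cV\sigma)-\eta(\partial_t\sigma,\tau^\cV(\sigma))$.
Along \eqref{eq:HSF}, therefore,
\begin{equation}
\label{eq:energy}
\frac{d}{dt}E(\sigma_t)=-\int_M|\tau^\cV(\sigma_t)|_\eta^2 .
\end{equation}

\subsection{The vertical tension field as a semilinear operator}

Let $r:U\to Q$ be the nearest-point projection, on a $G$-invariant tubular neighbourhood $U\subset V$. Let $\chi\in C_c^\infty(U)$ be invariant and equal to $1$ on an invariant neighbourhood $U'$ of $Q$. Let $Z:=D-D^0$, where $D^0$ is the Levi-Civita connection of the metric induced by $V$; this is an invariant symmetric tensor on $Q$, with values in $TQ$. Define
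$$
B_y(a,b):=\chi(y)\big(Z(dr_ya,dr_yb)-d^2r_y(a,b)\big),\qquad y,a,b\in V,
$$
extended by zero for $y\notin U$. The map $y\mapsto B_y$ is smooth, equivariant and compactly supported, so each of its derivatives is bounded.

Equivariant maps such as $r$, $B$ and their derivatives act fibrewise on $\cF$. Covariant derivatives of the resulting expressions obey the ordinary chain rule, as one sees in a parallel trivialisation along a curve. For any section $u$ of $\cF$, we set
$$
\cB(u):=\sum_iB_u(\nabla_{e_i}u,\nabla_{e_i}u),\qquad\{e_i\}\text{ an orthonormal frame of }M.
$$

\begin{proposition}
\label{prop:semilinear}
Every $\sigma\in\Gamma(\pi)$ satisfies $\tau^\cV(\sigma)=\Delta\xi+\cB(\xi)$. Moreover, a smooth solution in $\cF$ of
\begin{equation}
\label{eq:semilinear}
\sH u=\cB(u)
\end{equation}
which starts in $N$ remains in $N$. Hence \eqref{eq:HSF} is equivalent to \eqref{eq:semilinear} with $u(0)=\xi_0$.
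\end{proposition}

\begin{proof}
For a curve $y$ in $Q$, differentiating $y=r(y)$ twice gives $D^0_s\dot y=dr_y\ddot y=\ddot y-d^2r_y(\dot y,\dot y)$. Thus $D_s\dot y=\ddot y+B_y(\dot y,\dot y)$, and the first claim follows from Lemma \ref{lem:curve} by taking the trace.

While $u$ lies in $P\times_GU'$, put $w:=u-r(u)$, which is normal to the fibre of $N$ at $r(u)$. By the chain rule,
$$
\sH w=\sH u-dr_u(\sH u)+\tr_gd^2r_u(\nabla u,\nabla u)
=\tr_gZ(dr_u\nabla u,dr_u\nabla u)-dr_u(\sH u),
$$
which is tangent to that fibre at $r(u)$. Hence $\sH|w|^2=-2|\nabla w|^2\leq0$. By the maximum principle, if $u$ lies in $N$ at some time, then it does so for a short time afterwards. Since $N$ is closed in $\cF$, the solution never leaves it.
\end{proof}

\section{Existence and convergence of the flow}

Let $\cW\to M$ be a Euclidean vector bundle with a metric connection; we only need $\cW=(T^*M)^{\otimes k}\otimes\cF$. We quote two facts of linear theory, see e.g.\ \cite[Chapter 2]{BGV}. First, $\Delta$ has discrete spectrum on $L^2(\cW)$. Second, for smooth data, the problem $\sH v=h$, $v(0)=f$ has a unique smooth solution on $M\times[0,\rT]$, given by Duhamel's formula
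$$
v(t)=e^{t\Delta}f+\int_0^te^{(t-s)\Delta}h(s)\,ds .
$$
We also use the usual consequence of the Ricci identity:
\begin{equation}
\label{eq:ricci}
|\nabla^k\Delta v-\Delta\nabla^kv|\leq C_k\sum_{j\leq k}|\nabla^jv| .
\end{equation}

In what follows $0<\rT<\infty$ and all sections are smooth. We write $\|v\|$ for the maximum of $|v|$ over its domain, which is $M\times[0,\rT]$ or $M$, and $\|v\|_k:=\sum_{j\leq k}\|\nabla^jv\|$. \emph{The constants $C,C_k$ never depend on $\rT$.}

\subsection{An interpolation inequality for the heat operator}

\begin{lemma}
\label{lem:landau}
There is $C=C(\cW)$ such that every section $v$ of $\cW$ over $M\times[0,\rT]$ satisfies
\begin{align}
\|\nabla v\|&\leq C\big(\|\nabla v(0)\|+\mu\|v\|+\mu^{-1}\|\sH v\|\big),&&\text{for all }\mu\geq1,\label{eq:landau}\\
\|v\|_1&\leq C\big(\|v(0)\|_1+\sqrt\rT\,\|\sH v\|\big),&&\text{if }\rT\leq1.\label{eq:shorttime}
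\end{align}
\end{lemma}

\begin{proof}
Let $z=e^{t\Delta}f$. Then $\sH|z|^2=-2|\nabla z|^2$, so $|z|\leq\|f\|$. By \eqref{eq:ricci}, $\sH|\nabla z|^2\leq K(|z|^2+|\nabla z|^2)$ for some $K=K(\cW)$. For $t\leq1$, and either $\alpha(t)=1$ or $\alpha(t)=t$, it follows that
$$
\sH\big(\alpha|\nabla z|^2+(K+1)|z|^2\big)\leq K\|f\|^2 .
$$
The maximum principle gives, respectively,
\begin{equation}
\label{eq:bernstein}
|\nabla e^{t\Delta}f|\leq C\|f\|_1\qandq|\nabla e^{t\Delta}f|\leq Ct^{-1/2}\|f\|,\qquad0<t\leq1 .
\end{equation}
Inserting these bounds and $|z|\leq\|f\|$ into Duhamel's formula proves \eqref{eq:shorttime}.

For \eqref{eq:landau}, fix $t$ and start Duhamel's formula at $t_0:=\max\{0,t-\mu^{-2}\}$:
$$
|\nabla v(t)|\leq|\nabla e^{(t-t_0)\Delta}v(t_0)|+C\|\sH v\|\int_{t_0}^t\frac{ds}{\sqrt{t-s}} .
$$
The integral is at most $2\mu^{-1}$. By \eqref{eq:bernstein}, the first term is at most $C\|v(0)\|_1$ if $t_0=0$, and at most $C\mu\|v\|$ otherwise.
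\end{proof}

\subsection{The a priori estimate}

We allow different sections on the two sides of \eqref{eq:semilinear}, so as to treat solutions and their approximations together.

\begin{proposition}
\label{prop:key}
Let $u,v$ be sections of $\cF$ over $M\times[0,\rT]$ with $\sH v=\cB(u)$, and let $S\geq\max\{1,\|\nabla u\|\}$. Then, for each $k\geq1$,
$$
\|\nabla^{k+1}v\|\leq\tfrac12\|\nabla^{k+1}u\|
+C_k\Big(\|\nabla^{k+1}v(0)\|+S\|v\|_k+S^{-1}(1+\|u\|_k)^{k+2}\Big).
$$
\end{proposition}

\begin{proof}
By the chain rule, $\nabla^k\cB(u)$ is a sum of contractions of terms
$$
(d^lB)_u(\nabla^{j_1}u,\dots,\nabla^{j_{l+2}}u),\qquad 0\leq l\leq k,\quad j_i\geq1,\quad\textstyle\sum_ij_i=k+2 .
$$
A term containing $\nabla^{k+1}u$ has just one other argument, namely $\nabla u$. Every other term has at most $k+2$ arguments, each of order at most $k$. Together with \eqref{eq:ricci}, this gives
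$$
\|\sH\nabla^kv\|\leq C_k\big(S\|\nabla^{k+1}u\|+(1+\|u\|_k)^{k+2}+\|v\|_k\big).
$$
Apply \eqref{eq:landau} to $\nabla^kv$ with $\mu=K_kS$, choosing the constant $K_k\geq1$ so that the resulting coefficient of $\|\nabla^{k+1}u\|$ is at most $\frac12$.
\end{proof}

\begin{corollary}
\label{cor:derivatives}
Let $\xi$ solve \eqref{eq:HSF} on $M\times[0,\rT]$, and let $S\geq\max\{1,\|\nabla\xi\|\}$. Then
\begin{equation}
\label{eq:hessian}
\|\nabla^2\xi\|\leq C\big(\|\nabla^2\xi_0\|+S^2\big),
\end{equation}
and each $\|\xi\|_k$ is bounded in terms of $k$, $S$ and $\xi_0$, independently of $\rT$.
\end{corollary}

\begin{proof}
Take $u=v=\xi$ in Proposition \ref{prop:key}, and absorb $\frac12\|\nabla^{k+1}\xi\|$ into the left-hand side. Since $|\xi|$ is constant, $1+\|\xi\|_1\leq CS$, so the case $k=1$ is \eqref{eq:hessian}. The rest is induction on $k$.
\end{proof}

\subsection{Short-time existence and uniqueness}
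\label{sec:short}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\Phi(u)$ denote the solution $v$ of the linear problem $\sH v=\cB(u)$, $v(0)=\xi_0$. If $R\geq1$ and $\|u\|_1,\|u'\|_1\leq R$, then $\|\cB(u)\|\leq CR^2$ and $\|\cB(u)-\cB(u')\|\leq CR^2\|u-u'\|_1$, because $B$ and $dB$ are bounded. By \eqref{eq:shorttime}, there is a constant $L\geq1$ such that, for $\rT\leq1$,
$$
\|\Phi(u)\|_1\leq L\big(\|\xi_0\|_1+\sqrt\rT R^2\big)
\qandq
\|\Phi(u)-\Phi(u')\|_1\leq L\sqrt\rT R^2\|u-u'\|_1 .
$$
Take $R\geq1+L\|\xi_0\|_1$ and $\rT\leq(2LR^2)^{-2}$. Then $\Phi$ preserves the ball $\{\|u\|_1\leq R\}$ and contracts it by the factor $\frac12$. The smooth iterates $u_n:=\Phi^n(0)$ thus form a Cauchy sequence for $\|\cdot\|_1$.

Suppose that $\sup_n\|u_n\|_k<\infty$, as is the case for $k=1$. Proposition \ref{prop:key}, with $S=R$, gives
$$
\|\nabla^{k+1}u_{n+1}\|\leq\tfrac12\|\nabla^{k+1}u_n\|+\text{const},
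$$
with a constant independent of $n$, and so $\sup_n\|u_n\|_{k+1}<\infty$. Hence every space derivative is bounded uniformly in $n$. So is every mixed derivative, by $\partial_tu_{n+1}=\Delta u_{n+1}+\cB(u_n)$ and induction on the order in $t$. By the Arzel\`a--Ascoli theorem, $u_n$ converges in $C^\infty(M\times[0,\rT])$. The limit solves \eqref{eq:semilinear}, and hence \eqref{eq:HSF}, by Proposition \ref{prop:semilinear}.

If two smooth solutions agree at some time, restart there, with $R$ large enough to bound both on a compact time interval. On a short interval they are fixed points of the same contraction, so they continue to agree. Agreement is also a closed condition, which proves uniqueness. The maximal solution is the union of all solutions.
\end{proof}

Restarting the construction at any $t<\rT_{\max}$, with $R=1+L\|\xi_t\|_1$, we obtain from uniqueness and \eqref{eq:compare} that $\rT_{\max}-t\geq c(1+\bar\epsilon_t)^{-2}$. In particular,
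\begin{equation}
\label{eq:blowup}
\rT_{\max}<\infty\quad\Longrightarrow\quad\lim_{t\nearrow\rT_{\max}}\bar\epsilon_t=\infty .
\end{equation}

\subsection{Long-time existence under an integral bound}
\label{sec:long}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Fix $\rT<\rT_{\max}$, and let $A:=\|\nabla\xi\|$ be attained at $(x,t)\in M\times[0,\rT]$. We claim that $A$ is bounded independently of $\rT$, and for this we may suppose $A^2\geq1+\|\nabla^2\xi_0\|$.

By \eqref{eq:hessian}, $\|\nabla^2\xi\|\leq KA^2$, for a constant $K\geq1$ depending only on the background data. The function $|\nabla\xi_t|$ is thus $KA^2$-Lipschitz, so it is at least $A/2$ on the geodesic ball $\Omega$ with centre $x$ and radius $\rho:=1/(2KA)\leq1$. This ball has volume at least $c\rho^m$, because $M$ is closed. By \eqref{eq:compare},
\begin{equation}
\label{eq:concentration}
\int_{\Omega}\epsilon(t)^q\geq c_qA^{2q-m},
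\end{equation}
where $c_q>0$ depends only on $q$ and the background data. Since $2q>m$, the claim follows.

Now \eqref{eq:blowup} gives $\rT_{\max}=\infty$, and Corollary \ref{cor:derivatives} bounds $\xi_t$ in every $C^k$, uniformly for $t\geq0$. So $\{\xi_t\}$ is precompact in $C^\infty$. By \eqref{eq:energy},
$$
\int_0^\infty\!\!\int_M|\tau^\cV(\sigma_t)|_\eta^2\,dt\leq E(\sigma_0),
$$
hence $\tau^\cV(\sigma_{t_k})\to0$ in $L^2$ along some sequence $t_k\nearrow\infty$. Passing to a subsequence, $\xi_{t_k}$ converges in $C^\infty$ to a section $\xi_\infty$, which takes values in the closed subset $N$. The corresponding $\sigma_\infty$ satisfies $\tau^\cV(\sigma_\infty)=\Delta\xi_\infty+\cB(\xi_\infty)=0$.
\end{proof}

\subsection{Growth of the energy density}
\label{sec:growth}

The commutator \eqref{eq:ricci} contains a term of order zero in $\xi$, which is not visibly small when the torsion is. We deal with it by subtracting a parallel section.

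\begin{lemma}
\label{lem:bochner}
Along \eqref{eq:HSF}, one has $\sH\epsilon\leq C\bar\epsilon_t(1+\bar\epsilon_t)$.
\end{lemma}

\begin{proof}
At a fixed time, let $w$ be the component of $\xi_t$ which is $L^2$-orthogonal to $\ker\Delta$. That kernel consists of parallel sections, so $\nabla w=\nabla\xi_t$. Discreteness of the spectrum gives $\int_M|w|^2\leq C\int_M|\nabla w|^2\leq C\bar\epsilon_t$, whence
$$
\max_M|w|\leq\min_M|w|+\operatorname{diam}(M)\max_M|\nabla w|\leq C\sqrt{\bar\epsilon_t}.
$$
The operator $\nabla\Delta-\Delta\nabla$ annihilates parallel sections. Applying \eqref{eq:ricci} to $w$, we find
$$
|\sH\nabla\xi|=|\nabla\cB(\xi)+(\nabla\Delta-\Delta\nabla)w|
\leq C\big(|\nabla\xi||\nabla^2\xi|+|\nabla\xi|^3+\sqrt{\bar\epsilon_t}\big).
$$

For $y\in Q$, let $b_y$ be the inner product on $V=T_yQ\oplus(T_yQ)^\perp$ given by the sum of $\eta$ on the first factor and the Euclidean product on the second. Then $b:=b_\xi$ is a metric on $\cF$, uniformly equivalent to the given one, which we extend by $g$ to $\cF$-valued tensors. The chain rule for $y\mapsto b_{r(y)}$ and \eqref{eq:semilinear} give $|\nabla b|\leq C|\nabla\xi|$ and $|\sH b|\leq C|\nabla\xi|^2$. Since $\epsilon=\frac12b(\nabla\xi,\nabla\xi)$,
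\begin{align*}
\sH\epsilon
&=b(\sH\nabla\xi,\nabla\xi)-b(\nabla^2\xi,\nabla^2\xi)
+\tfrac12(\sH b)(\nabla\xi,\nabla\xi)-2\sum_i(\nabla_{e_i}b)(\nabla_{e_i}\nabla\xi,\nabla\xi)\\
&\leq-c|\nabla^2\xi|^2+C\big(\bar\epsilon_t|\nabla^2\xi|+\bar\epsilon_t^2+\bar\epsilon_t\big).
\end{align*}
Young's inequality removes the terms in $\nabla^2\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
With $C$ as in Lemma \ref{lem:bochner}, the maximum principle gives
$$
\bar\epsilon_t\leq\phi(t):=\bar\epsilon_0+C\int_0^t\bar\epsilon_s(1+\bar\epsilon_s)\,ds .
$$
Then $\phi'\leq C\phi(1+\phi)$, which says that $e^{-Ct}\phi/(1+\phi)$ is non-increasing. Solving for $\phi$,
$$
\bar\epsilon_t\leq\frac{\bar\epsilon_0}{(1+\bar\epsilon_0)e^{-Ct}-\bar\epsilon_0},
\qquad\text{for }t<\min\{\rT_{\max},\rT_*\},\quad\rT_*:=\frac1C\log\Big(1+\frac1{\bar\epsilon_0}\Big).
$$
If $\rT_{\max}<\rT_*$, this contradicts \eqref{eq:blowup}, so $\rT_{\max}\geq\rT_*$. The rest of (i) follows from $\log(1+\frac1a)\geq\frac1{1+a}$ and $e^{-Ct}\geq1-Ct$. Applied to the flow starting at $\sigma_t$, part (i) reads $\rT_{\max}-t\geq\frac1C\log(1+1/\bar\epsilon_t)$, which is (ii).
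\end{proof}

\part{Particular geometric structures}

\section{Unit vector fields on a $4$-torus}
\label{sec:example}

We show that the factor $1+\bar\epsilon_0$ in \eqref{eq:growth} cannot be replaced by $\bar\epsilon_0$. Let $M=(\R/2\pi\mathbb Z)^4$, with
$$
g=dx_1^2+e^{-4\cos x_1}dx_2^2+dx_3^2+dx_4^2 .
$$
Let $P$ be its oriented orthonormal frame bundle with the Levi-Civita connection, and take $H=\SO(3)\subset\SO(4)=G$, with the unit round metric on $G/H=\mathbb S^3$. These data satisfy the hypotheses of \cite{LS}.

\begin{proposition}
For every $a>0$, there is a solution of \eqref{eq:HSF} on this bundle with $\bar\epsilon_0=a$ and the following property: if $\epsilon(t)\leq\bar\epsilon_0/(1-C'\bar\epsilon_0t)$ for all small $t\geq0$, then $C'\geq2/a$.
\end{proposition}

\begin{proof}
Sections of $N$ are unit vector fields. Since $D_s\dot y=\ddot y+|\dot y|^2y$ on the sphere, the flow is $\sH\xi=|\nabla\xi|^2\xi$, by Lemma \ref{lem:curve}. The fields $\partial_3,\partial_4$ are parallel, so $\xi=\cos\theta\,\partial_3+\sin\theta\,\partial_4$ is a solution whenever the function $\theta$ satisfies $\sH\theta=0$. Its energy density is $\epsilon=\frac12|d\theta|^2$.

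Take $\theta_0=\lambda\sin x_1$, with $\lambda^2=2a$. On functions of $x_1$ we have $\Delta=\partial_1^2+2\sin x_1\,\partial_1$, so $\Delta\theta_0=\lambda(\sin2x_1-\sin x_1)$. At $x_1=0$ and $t=0$, therefore,
$$
\epsilon=\bar\epsilon_0=a\qandq\partial_t\epsilon=\langle d\Delta\theta_0,d\theta_0\rangle=\lambda^2=2a .
$$
The assumed inequality is an equality there, and comparing time derivatives gives $2a\leq C'a^2$.
\end{proof}

\section{Parallelisms, almost contact, almost complex and $\rG_2$-structures}

Let $P$ be the oriented orthonormal frame bundle of $(M^m,g)$. The structures in the title correspond respectively to $\{e\}\subset\SO(m)$, $\U(n)\subset\SO(2n+1)$, $\U(n)\subset\SO(2n)$ and $\rG_2\subset\SO(7)$, and their flows are written out in \cite[Part 2]{LS}. The corollaries obtained there assume the torsion to be bounded in $L^{2m}$. Theorem \ref{thm:3}, with $q=p/2$, requires less.

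\begin{corollary}
Suppose that the torsion of one of these structures, on a closed oriented $m$-manifold, stays bounded in $L^p$ along the maximal solution of \eqref{eq:HSF}, for some $p>m$. Then the solution is smooth for all time, and it subconverges smoothly to a harmonic structure as $t\to\infty$.
\end{corollary}

For the isometric flow of $\rG_2$-structures, for instance, any $p>7$ may replace $p=14$.

\section*{Afterword: scope of the argument}

\noindent\textbf{The critical exponent: }
Inequality \eqref{eq:concentration} also holds for $q=m/2$, when its right-hand side is the constant $c_{m/2}$. Suppose that, for some $\rho_0>0$, the integral of $\epsilon(t)^{m/2}$ over every ball of radius $\rho_0$ is less than $c_{m/2}$, for all $t<\rT_{\max}$. Then the radius $1/(2KA)$ in \S\ref{sec:long} exceeds $\rho_0$, so $A$ is again bounded and the conclusions of Theorem \ref{thm:3} hold.

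\medskip
\noindent\textbf{Other fibres: }
Transitivity of the action on $Q$ was used only to make $|\xi|$ constant, and boundedness is enough. The three theorems therefore hold, with the same proofs, for sections of $P\times_GQ$, where $Q\subset V$ is any compact $G$-invariant submanifold without boundary, with any invariant metric.

\end{document}
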